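\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,titlesec,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}[1]{\subsection{#1}}
\titleformat{\subsection}[runin]{\small\bfseries}{\thesubsection.}{0.5em}{}[]
\titleformat{\section}[block]{\normalsize\bfseries}{\thesection.}{0.5em}{}[]

\title{Triangulations of circle bundles, tilings of the fiber\\ and a short proof of Mn\"ev's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mn\"ev proved that a circle bundle has a semi-simplicial triangulation over a given triangulated base exactly when its Chern class contains a cocycle with values $0$ and $1$. We give a direct proof. A triangulation yields such a cocycle once an edge is marked over each vertex. Conversely, such a cocycle yields affine transition functions, and one inequality shows that arcs whose lengths are the barycentric coordinates tile each fiber. These arcs sweep out the required simplices.
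\end{abstract}

\section{Introduction}

\p{}
Let $\B$ be a finite semi-simplicial set and let $\T=\R/\Z$. Circle bundles $p\colon P\to|\B|$, that is, principal $\T$-bundles, are classified by the Chern class $c_1(p)\in H^2(|\B|;\Z)$. So this class must decide whether $p$ can be triangulated without subdividing $\B$. Call an integer simplicial cochain \emph{binary} if all its values lie in $\{0,1\}$. The criterion is due to Mn\"ev \cite[Theorem 1]{M19}.

\begin{theorem}\label{main}
A circle bundle $p$ over $|\B|$ admits a semi-simplicial triangulation over $\B$ if and only if $c_1(p)$ contains a binary simplicial $2$-cocycle. The existence of a triangulation by classical simplicial complexes implies this condition, but does not follow from it.
\end{theorem}

The purpose of this note is to give a simpler proof. It also covers the consequence for surfaces \cite[Theorem 2]{M19}.

\begin{theorem}\label{surf}
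Suppose that $|\B|$ is a closed connected oriented surface and $\B$ has $N$ triangles. The bundle with Chern number $n$ admits a semi-simplicial triangulation over $\B$ if and only if $|n|\le N/2$. If $|n|=N/2$, it admits no classical one.
\end{theorem}

The proof in \cite{M19} encodes a triangulation by a local system of necklaces, reduces it to a minimal triangulation by spindle contractions, and applies a local formula for the Chern class taken from \cite{MS}. For the converse it builds circular permutations skeleton by skeleton, using a table of sixteen cases in dimension $3$ and Huntington's theory of cyclic orders in higher dimensions. The assertion on classical triangulations is quoted from \cite{M18}.

The proof below uses none of these results. It never modifies the given triangulation, and it treats all dimensions by one formula. It relies on two textbook facts about $c_1$, stated in \S\ref{chern}.

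\p{}
The plan is as follows.

\medskip\noindent
Section \ref{prelim} fixes the definitions and explains how to read $c_1$ from a one-dimensional cohomology class of the part of the bundle over the $1$-skeleton.

\medskip\noindent
Section \ref{rungs} writes down such a class for any triangulated bundle.

\medskip\noindent
In Section \ref{formula} we evaluate the resulting Chern cocycle. Its value on a triangle is a sum of three terms, of which two vanish and the third is $0$ or $1$.

\medskip\noindent
Section \ref{tiling} constructs a triangulated bundle from a binary cocycle. The main point is inequality (\ref{gap}).

\medskip\noindent
Theorems \ref{main} and \ref{surf} are deduced in Sections \ref{pf1} and \ref{pf2}.

\p{}
Several steps of the original proof have been revisited. Panina \cite{Pa} obtains the rational local formula by elementary obstruction theory. Panina and Turevskii \cite{PT} prove a variant of the extension step, again with a case analysis in dimension $3$. Mn\"ev \cite{M24} and Polyakov \cite{Po} treat the universal minimal bundle by means of crossed simplicial groups.

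We borrow the following ideas. Choosing one edge over each vertex appears in \cite{M19} and \cite{Pa}. Computing the Chern class of a triangulated bundle by transgression goes back to Gelfand and MacPherson \cite{GM}. In Proposition \ref{classical}, the double edge is the one found in \cite{M18}, and forcing a value on a triangle by the choice of edges is an idea from \cite{PT}. Formula (\ref{theta}) is the usual partition-of-unity primitive of a \v Cech cocycle \cite[\S8]{BT}. We apply it to the alternating cocycle familiar from circular orders \cite[\S2.3]{Ca}. Arcs with lengths given by barycentric coordinates occur in \cite{Ig} and \cite{MS}, following Kontsevich; there the cyclic order of the arcs is given in advance. What appears to be new is the use of (\ref{gap}) to obtain the triangulation straight from the cocycle, and the short computation (\ref{local}).

\section{Semi-simplicial triangulations and the Chern class.}\label{prelim}

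\p{Triangulations.}
Points of $\Delta^k$ are written in barycentric coordinates $t=(t_0,\dots,t_k)$. We identify a $k$-simplex $\sigma$ of $\B$ with its characteristic map $\Delta^k\to|\B|$. Its faces spanned by the indicated vertices are $\sigma_{ij}$ and $\sigma_{ijl}$, and its face $t_m=0$ is $d_m\sigma$.

As in \cite{M19}, a \emph{semi-simplicial triangulation} of $p$ over $\B$ consists of a finite semi-simplicial set $\E$ and a homeomorphism $|\E|\to P$ which turns $p$ into a singular map. This means a map that is simplicial after degeneracies are freely added to $\E$ and $\B$. Equivalently, it is a finite family $\E$ of continuous maps $\tau\colon\Delta^n\to P$ such that:
\begin{itemize}
\item[(T1)] every face of a member of $\E$ belongs to $\E$;
\item[(T2)] each $\tau$ is injective on the open simplex, and the images of the open simplices partition $P$;
\item[(T3)] each $p\circ\tau$ has the form $\sigma\circ\eta$, where $\sigma$ is a $k$-simplex of $\B$ and $\eta\colon\Delta^n\to\Delta^k$ is the affine map given by a non-decreasing surjection of vertices.
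\end{itemize}
Indeed, (T1) and (T2) give a continuous bijection from the compact space $|\E|$ to the Hausdorff space $P$, and (T3) says that $p$ is singular. In (T3) we say that $\tau$ \emph{lies over} $\sigma$. Since the fibers are one-dimensional, $n$ is $k$ or $k+1$. The pullback $\sigma^*P\cong\Delta^k\times\T$ inherits a triangulation over $\Delta^k$.

A triangulation is \emph{classical} if $\E$ and $\B$ are simplicial complexes and $p$ is simplicial. This is a special case of the above: order the vertices of each simplex of $\E$ according to their images, and break ties by a fixed total order.

\p{The Chern class.}\label{chern}
Fibers are oriented by the action of $\T$. We use two standard facts.
\begin{itemize}
\item[(A)] Circle bundles over $|\B|$ with the same Chern class are isomorphic \cite[\S2.1]{Br}.
\item[(B)] Let $s$ be a section of $p$ over the $1$-skeleton. For a $2$-simplex $\sigma$, let $o(\sigma)$ be the degree of the map $\partial\Delta^2\to\T$ given by $s$ in a trivialization of $\sigma^*P$. Then $o$ is a cocycle representing $c_1(p)$ \cite[\S\S12, 14]{MiS}.
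\end{itemize}
We need (B) in the following form. Write $P^1$ for the preimage of the $1$-skeleton of $\B$.

\begin{lemma}\label{trans}
Let $\alpha\in H^1(P^1;\Z)$ have value $-1$ on every fiber. For each $2$-simplex $\sigma$ choose any continuous lift $\tau\colon\Delta^2\to P$, and put $c_\alpha(\sigma)=\langle\alpha,\partial\tau\rangle$. Then $c_\alpha$ does not depend on the lifts and is a cocycle representing $c_1(p)$.
\end{lemma}

\begin{proof}
Take a section $s$ over the $1$-skeleton. Adding a full turn to $s$ over an edge changes $s^*\alpha$ by plus or minus the class of the indicator cochain of that edge. So we may assume $s^*\alpha=0$. Trivialize $\sigma^*P$ so that $\tau$ is constant. We see that $s(\partial\sigma)$ is homologous in $P^1$ to $\partial\tau$ plus $o(\sigma)$ times a fiber. Evaluating $\alpha$ gives $0=c_\alpha(\sigma)-o(\sigma)$.
\end{proof}

\section{Triangulations and rungs.}\label{rungs}

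In this section and the next, $p$ is triangulated over $\B$.

\p{The annulus over an edge.}\label{annulus}
Call an edge of $\E$ \emph{vertical} if it lies over a vertex, and a \emph{rung} if it lies over an edge. We orient vertical edges along the fiber and rungs along the base. A triangle lying over an edge $e$ has two rungs and one vertical edge as its sides. It has \emph{type} $0$ or $1$ according to the end of $e$ over which the vertical side lies.

Unroll the annulus $e^*P$ into the strip $[0,1]\times\R$. The rungs become graphs of continuous functions on $[0,1]$, disjoint over $(0,1)$, and the triangles are the regions between consecutive graphs. Thus each triangle has a \emph{lower} and an \emph{upper} rung. In passing from the lower to the upper rung of a triangle of type $i$, the end over $i$ advances along the vertical side and the other end stays fixed. During one turn around the annulus each end goes once around its circle. Hence each edge of the boundary circle over $i$ is the vertical side of exactly one triangle of type $i$.

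\p{The cocycle of a marking.}
Mark one vertical edge over each vertex of $\B$. Call a triangle over an edge \emph{marked} if its vertical side is marked. Over each edge of $\B$ there is exactly one marked triangle of each type. Define a simplicial $1$-cochain $\alpha$ on $P^1$ as follows.
\begin{itemize}
\item On a vertical edge, $\alpha$ is $-1$ if the edge is marked and $0$ otherwise.
\item On a rung $r$, the value $\alpha(r)\in\{0,1\}$ is the type of the first marked triangle met on moving upward from $r$.
\end{itemize}

\begin{lemma}\label{alpha}
The cochain $\alpha$ is a cocycle on $P^1$, with value $-1$ on every fiber.
\end{lemma}

\begin{proof}
Take a triangle with lower rung $r$, upper rung $r'$ and vertical side $a$. The cocycle condition reads
\[
\alpha(r)=\alpha(a)+\alpha(r')\quad\text{for type }0,\qquad
\alpha(r')=\alpha(r)+\alpha(a)\quad\text{for type }1.
\]
If the triangle is unmarked, then $\alpha(a)=0$ and $\alpha(r)=\alpha(r')$. If it is marked and of type $i$, then $\alpha(a)=-1$, $\alpha(r)=i$ and $\alpha(r')=1-i$. The condition holds in both cases. Finally, each fiber is homotopic in $P^1$ to a fiber over a vertex, which contains one marked edge.
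\end{proof}

\section{Local binary formula for an arbitrary triangulation.}\label{formula}

\p{The formula.}
By Lemmas \ref{trans} and \ref{alpha}, every marking gives a cocycle $c_\alpha$ representing $c_1(p)$.

\begin{prop}\label{nec}
The cocycle $c_\alpha$ is binary.
\end{prop}

\begin{proof}
Let $\sigma$ be a $2$-simplex. The solid torus $\sigma^*P$ is the union of its tetrahedra, since its $2$-skeleton is nowhere dense. So the marked edge $a$ over the vertex $0$ is an edge of some tetrahedron. The other two vertices of this tetrahedron lie over $1$ and $2$, so its face $\tau$ opposite the head of $a$ is a lift of $\sigma$. The two faces containing $a$ are marked triangles of type $0$, and their lower rungs are $\tau_{01}$ and $\tau_{02}$. Hence $\alpha(\tau_{01})=\alpha(\tau_{02})=0$, and
\begin{equation}\label{local}
c_\alpha(\sigma)=\alpha(\tau_{01})+\alpha(\tau_{12})-\alpha(\tau_{02})=\alpha(\tau_{12}).
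\end{equation}
This is $0$ or $1$ because $\tau_{12}$ is a rung.
\end{proof}

\p{Classical triangulations.}
Here the same formula gives more.

\begin{prop}\label{classical}
Suppose the triangulation is classical. For every $2$-simplex $\sigma$ and each $i\in\{0,1\}$, the class $c_1(p)$ contains a binary cocycle with value $i$ on $\sigma$.
\end{prop}

\begin{proof}
Choose the mark over the vertex $0$ of $\sigma$ first, and let $r=\tau_{12}$ be the rung in (\ref{local}). The three vertices of $\sigma$ are distinct, so the marks over the other two are still free. List the triangles over $\sigma_{12}$ met in one upward turn from $r$. If some triangle of type $i$ precedes one of type $1-i$, mark their vertical sides. Then $c_\alpha(\sigma)=\alpha(r)=i$, whatever the remaining marks are.

Otherwise the list consists of a block of type $1-i$ followed by a block of type $i$, both nonempty. The rung between the blocks is distinct from $r$, and is obtained from $r$ by moving one end once around its circle. So two different edges have the same endpoints, which is impossible in a simplicial complex.
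\end{proof}

\section{Binary cocycles and tilings of the fiber.}\label{tiling}

Fix a binary $2$-cocycle $c$ on $\B$.

\begin{prop}\label{suff}
There is a circle bundle $Q\to|\B|$ with Chern class $[c]$ that has a semi-simplicial triangulation over $\B$.
\end{prop}

We construct $Q$, compute its Chern class, and then list its simplices.

\p{The bundle.}
Let $\sigma$ be a $k$-simplex of $\B$. Let $\eps$ be the alternating function on $\{0,\dots,k\}^3$ with
\[
\eps(i,j,l)=c(\sigma_{ijl})-\tfrac12\qquad\text{for } i<j<l.
\]
It equals $\pm\frac12$ on triples of distinct indices and $0$ on all others. It satisfies
\begin{equation}\label{coc}
\eps(m,i,j)+\eps(m,j,l)-\eps(m,i,l)=\eps(i,j,l).
\end{equation}
Indeed, the difference of the two sides is alternating in $m,i,j,l$, and for $m<i<j<l$ it vanishes because $\delta c=0$ and the constants cancel. For $i\ne j$ define an affine function on $\Delta^k$ by
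\begin{equation}\label{theta}
\theta_{ij}(t)=\frac12+\sum_{m=0}^k t_m\,\eps(m,i,j).
\end{equation}
By alternation and (\ref{coc}), for distinct indices we have
\begin{equation}\label{add}
\theta_{ij}+\theta_{ji}=1,\qquad
\theta_{ij}+\theta_{jl}-\theta_{il}=\tfrac12+\eps(i,j,l)\in\Z.
\end{equation}
In (\ref{theta}) the terms with $m=i,j$ vanish and each other term is at least $-t_m/2$. Therefore
\begin{equation}\label{gap}
\theta_{ij}(t)\ \ge\ \frac{t_i+t_j}{2}.
\end{equation}

Put
\[
Q_\sigma=\{(t,z)\in\Delta^k\times\T^{k+1}:\ z_i-z_j=\theta_{ij}(t)\bmod 1\ \text{ for all } i\neq j\},
\]
with $\T$ acting by simultaneous translation of the $z_i$. By (\ref{add}), any one coordinate $z_i$ may be chosen freely and determines the others. So $Q_\sigma$ is a circle bundle over $\Delta^k$, and each $z_i$ trivializes it.

On the face $t_m=0$, the functions $\theta_{ij}$ with $i,j\ne m$ are those of $d_m\sigma$, up to renumbering. Hence forgetting $t_m$ and $z_m$ identifies the restriction of $Q_\sigma$ to this face with $Q_{d_m\sigma}$. These identifications are compatible, since the order of forgetting does not matter. Gluing along them, one cell of $\B$ at a time, is the usual clutching construction. It gives a circle bundle $Q\to|\B|$ with $\sigma^*Q=Q_\sigma$.

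\p{Its Chern class.}\label{class}
Over an edge $\theta_{01}=\frac12$. So the formulas
\[
\varphi=-z_0\ \text{ over a vertex},\qquad
\varphi=\frac{t_1}2-z_0=-\frac{t_0}2-z_1\ \text{ over an edge}
\]
define a continuous map $\varphi\colon Q^1\to\T$ of degree $-1$ on each fiber. Lift a $2$-simplex $\sigma$ by setting $z_0=0$; then $z_1=-\frac12-t_2\bigl(c(\sigma)-\frac12\bigr)$. On the sides $01$, $12$ and $02$ of this lift, $\varphi$ equals respectively
\[
\frac{t_1}2,\qquad \frac{t_2}2-z_1=\frac12+c(\sigma)\,t_2,\qquad \frac{t_2}2 .
\]
Its degree on the boundary is $\frac12+c(\sigma)-\frac12=c(\sigma)$. Lemma \ref{trans}, applied to the class of $\varphi$, shows that $Q$ has Chern class $[c]$.

\p{The tiling.}
In the fiber of $Q_\sigma$ over $t$, let $A_i(t)$ be the half-open arc on which $z_i\in[-t_i/2,\,t_i/2)$ modulo $1$. Its lower and upper ends define continuous sections of $Q_\sigma$ over all of $\Delta^k$:
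\[
L_i\colon\ z_i=-t_i/2,\qquad\qquad U_i\colon\ z_i=t_i/2 .
\]

\begin{lemma}\label{tile}
The arcs $A_0(t),\dots,A_k(t)$ partition the fiber over $t$. There is a permutation $\pi$ of $\{0,\dots,k\}$, without fixed points if $k\ge1$, such that $U_i=L_{\pi(i)}$ on all of $\Delta^k$.
\end{lemma}

\begin{proof}
For $k=0$ this is clear, so let $k\ge1$. The midpoints of $A_i$ and $A_j$ cut the fiber into arcs of lengths $\theta_{ij}$ and $\theta_{ji}$. By (\ref{gap}) both lengths are at least $(t_i+t_j)/2$, so $A_i$ and $A_j$ are disjoint. The lengths $t_i$ of these half-open arcs add up to $1$, so they cover the fiber.

Over the barycenter, let $A_j$ be the arc following $A_i$, and put $\pi(i)=j\ne i$. The affine function $\theta_{ij}-(t_i+t_j)/2$ is nonnegative on $\Delta^k$ and zero at the barycenter. It is therefore identically zero, which gives $U_i=L_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{suff}]
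By \S\ref{class} it remains to triangulate $Q$. The arc $A_i$ sweeps out a simplex $W_i\colon\Delta^{k+1}\to Q_\sigma$. Namely, $W_i$ sends $(t_0,\dots,t_{i-1},x,y,t_{i+1},\dots,t_k)$ to the point $(t,z)$ with
\[
t_i=x+y,\qquad z_i=(y-x)/2 .
\]
Let $\E$ consist of the maps $L_i$ and $W_i$, for all $\sigma$ and $i$, regarded as maps to $Q$. By Lemma \ref{tile} it contains every $U_i$.

(T1) For $m\neq i$, the face $t_m=0$ of $L_i$, $U_i$ or $W_i$ is the map of the same kind for $d_m\sigma$. The two remaining faces of $W_i$ are $L_i$ and $U_i$. For $k\ge1$ there is also the face $t_i=0$ of $L_i$. But $L_i=U_j$ for some $j\ne i$, so this face has already been covered.

(T2) Over an interior point $t$ of $\Delta^k$, the section $L_i$ gives the lower end of $A_i(t)$, and the open simplex of $W_i$ gives each other point of $A_i(t)$ exactly once. These arcs partition the fiber by Lemma \ref{tile}.

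(T3) The projection of $L_i$ is $\sigma$. That of $W_i$ is $\sigma$ composed with the degeneracy $t_i=x+y$.
\end{proof}

\section{Proof of Theorem \ref{main}.}\label{pf1}

If $p$ is triangulated over $\B$, semi-simplicially or classically, then $c_1(p)$ contains a binary cocycle by Proposition \ref{nec}. Conversely, let $c_1(p)=[c]$ with $c$ binary. By (A), $p$ is isomorphic to the bundle of Proposition \ref{suff}, so it can be triangulated over $\B$.

For the last assertion take $\B=\partial\Delta^3$, with fundamental cycle
\[
[123]-[023]+[013]-[012].
\]
Exactly one binary cocycle has value $2$ on this cycle: it is $1$ on $[123]$ and $[013]$, and $0$ on the other two triangles. Thus the bundle with Chern number $2$ satisfies the condition. It has no classical triangulation over $\B$, since Proposition \ref{classical} would then give a second binary representative. \qed

\section{Bundles over a closed oriented surface.}\label{pf2}

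\begin{proof}[Proof of Theorem \ref{surf}]
We count as in \cite{M19}. The constant $2$-cochain $1$ is the coboundary of the constant $1$-cochain $1$, so it vanishes on the fundamental cycle. Hence $N/2$ triangles enter this cycle with each sign. Every binary $2$-cochain is a cocycle, and their values on the cycle are exactly the integers from $-N/2$ to $N/2$. Theorem \ref{main} gives the first assertion. Each extreme value is attained by only one binary cochain, so Proposition \ref{classical} gives the second.
\end{proof}

\end{document}
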